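\documentclass[aps,pra,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Minimal context-independent fluctuations\\ underlying the conditional weak values of entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a system is entangled with a reference, different measurements of the reference resolve the fluctuations of an observable into different sets of weak values. For pure entangled states, these sets are known to share the same mean and variance. Here, I determine how large the fluctuations must be if all of the sets are to be conditional averages of a single context-independent random variable. For any joint state, the smallest variance that explains the real parts of the weak values is exactly a Kubo-Mori information of the reference. For pure entangled states it is infinite, even though the quantum variance is finite. A context-independent description of the complex weak values nevertheless exists for all generalized measurements. It is given by the Fubini-Study distribution, which is the unique minimizer of every absolute moment of order strictly between one and two. A set of $n$ contexts can require up to $n$ times the quantum variance, and white noise of weight $\epsilon$ reduces the divergence to a factor of $\ln(1/\epsilon)$.
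\end{abstract}

\maketitle

\section{Introduction}

A measurement can carry information about a physical property $\hat{A}$ without resolving its eigenvalues. The best estimate of $\hat{A}$ for an outcome $m$ is then given by the weak value \cite{Aha88}, and its error is given by the operator formula of Ozawa \cite{Oza03,Hal04}. Complex weak values leave no error in a pure state, but a mixed state generally leaves a residual uncertainty $\eta_A(m)$. Hofmann has shown that this uncertainty can be resolved by measuring a reference that purifies the mixed state \cite{Hof20}. The individual weak values obtained in this way depend on the measurement chosen for the reference, while their variance is $\eta_A^2(m)$. He concluded that the fluctuations of a mixed state depend on the state preparation context.

This result leaves a basic question open. Two different partial observations of a classical random variable can also produce different conditional averages of equal variance. Could all of the steered weak values be conditional averages of one underlying quantity, and how strongly would this quantity have to fluctuate? Related work does not decide this. Anomalous weak values prove contextuality \cite{Pus14} and can be activated remotely \cite{Cha26}, but they do not exclude an underlying quantity that is itself allowed to leave the spectrum of $\hat{A}$. The uncertainty $\eta_A(m)$ has been identified as the limit of post-selected metrology \cite{Ji26}, which does not concern the joint explanation of several contexts. Criteria for steering \cite{Wis07}, including those based on Fisher information \cite{Yad21} and on pure steered states \cite{Son26}, exclude explanations in which the hidden variables are quantum states of the system.

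In the following, I place no restriction on the values of the underlying quantity and determine its smallest possible fluctuations. For the real parts of the weak values, the problem is solved exactly for every joint state. For the complex weak values, it is solved exactly for the pure entangled states of \cite{Hof20}, and the minimal variance is determined within a factor of two for all other states. The analysis uses the comparison of statistical experiments \cite{Bla53,Str65}, the one-dimensional mean-variance bound of Scarf \cite{Sca58,Hur08}, and an integral formula for the Kubo-Mori metric \cite{Fre23,Hir24,Liu25}. These tools are known. To my knowledge, their application to steered weak values is new, and so is the two-dimensional extension of Scarf's bound needed for complex values.

Section \ref{Sec:def} reviews conditional weak values and defines context-independent fluctuations. The minimal variance for arbitrary joint states is derived in section \ref{Sec:min}, and the optimal distribution for pure entangled states in section \ref{Sec:pure}. Section \ref{Sec:finite} treats finite sets of contexts and the effects of noise. Section \ref{Sec:concl} concludes the paper.

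\section{Conditional weak values and context-independent fluctuations}
\label{Sec:def}

Let $\hat{\rho}_{SR}$ be a state of a system $S$ and a reference $R$, both of finite dimension, and let $\hat{\rho}$ be the local state of the system. I consider a fixed outcome $|m\rangle$ of a measurement on $S$, with probability $P(m)=\langle m|\hat{\rho}|m\rangle>0$. The weak value of $\hat{A}$ and its residual uncertainty $\eta=\eta_A(m)$ are
\begin{equation}
A(m)=\frac{\langle m|\hat{A}\hat{\rho}|m\rangle}{P(m)},\qquad
\eta^2=\frac{\langle m|\hat{A}\hat{\rho}\hat{A}|m\rangle}{P(m)}-|A(m)|^2 .
\end{equation}
I assume that $\eta>0$. If $\hat{\rho}$ has full rank, this only excludes eigenstates $|m\rangle$ of $\hat{A}$. With $\hat{A}'=\hat{A}-A(m)$, the correlations with the reference are summarized by three operators on $R$,
\begin{equation}
\hat{D}=\frac{\langle m|\hat{\rho}_{SR}|m\rangle}{P(m)},\qquad
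\hat{C}=\frac{\langle m|\hat{A}'\hat{\rho}_{SR}|m\rangle}{P(m)},\qquad
\hat{B}=\frac{\langle m|\hat{A}'\hat{\rho}_{SR}\hat{A}'^{\dagger}|m\rangle}{P(m)} .
\end{equation}
Their traces are $1$, $0$ and $\eta^2$, and $\hat{D}$ is the state of the reference conditioned on $m$.

A state preparation context is a measurement of the reference, given by a finite set of positive operators $\hat{F}_\nu$ that sum to the identity. The probability $p_\nu$ of the outcome $\nu$ given $m$ and the weak value $A(m)+w_\nu$ conditioned on both outcomes are determined by
\begin{equation}
\label{eq:pw}
p_\nu=\Tr(\hat{F}_\nu\hat{D}),\qquad p_\nu w_\nu=\Tr(\hat{F}_\nu\hat{C}).
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
\label{eq:CS}
|\Tr(\hat{F}_\nu\hat{C})|^2\le \Tr(\hat{F}_\nu\hat{D})\,\Tr(\hat{F}_\nu\hat{B}).
\end{equation}
Outcomes with $p_\nu=0$ can therefore be omitted, and every context satisfies
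\begin{equation}
\label{eq:moments}
\sum_\nu p_\nu w_\nu=0,\qquad \sum_\nu p_\nu|w_\nu|^2\le\eta^2 .
\end{equation}
The variance equals $\eta^2$ if $\hat{\rho}_{SR}$ is pure, all $\hat{F}_\nu$ have rank one, and no $p_\nu$ vanishes. This equality is the central result of \cite{Hof20}.

Suppose now that $\hat{A}$ has a value $A(m)+X$ in each run with outcome $m$, and that a measurement of the reference merely provides information about it. I will say that a complex random variable $X$ with $\E|X|<\infty$ \emph{describes} a context if there are measurable response functions $r_\nu\ge0$ with $\sum_\nu r_\nu=1$ such that
\begin{equation}
\label{eq:model}
\E[r_\nu(X)]=p_\nu,\qquad \E[X\,r_\nu(X)]=p_\nu w_\nu .
\end{equation}
The weak values are then ordinary Bayesian averages, and $\E X=0$. A description of a set of contexts is \emph{context independent} if the same distribution of $X$ is used for all of them. The distribution may depend on $m$, and the responses in different contexts need not be related. Additional hidden variables add no generality, since each response can be replaced by its conditional expectation given $X$. I write $V$ for the infimum of $\E|X|^2$ over the context-independent descriptions of all contexts.

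The response functions can be eliminated by the standard argument of \cite{Bla53,Str65}. The variable $X$ describes a context if and only if
\begin{equation}
\label{eq:crit}
\sum_\nu p_\nu f(w_\nu)\le \E f(X)
\end{equation}
for every function $f$ that is a maximum of finitely many real affine functions on the complex plane. Necessity is Jensen's inequality. For sufficiency, consider the set of vectors $(\E[r_\nu],\E[Xr_\nu])_\nu$ generated by all possible responses. It is convex and compact, because it is a weak-$*$ continuous linear image of a convex weak-$*$ compact set. Any real linear functional on it has the form $\sum_\nu\E[r_\nu\ell_\nu(X)]$ with affine functions $\ell_\nu$, and its maximum is $\E f(X)$ with $f=\max_\nu\ell_\nu$. At the vector $(p_\nu,p_\nu w_\nu)_\nu$, the functional takes the value $\sum_\nu p_\nu\ell_\nu(w_\nu)\le\sum_\nu p_\nu f(w_\nu)$. By Eq.~(\ref{eq:crit}), no hyperplane separates this vector from the set, so the responses exist.

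\section{Minimal fluctuations for arbitrary joint states}
\label{Sec:min}

Consider first a single component $y_\nu=\re(e^{-i\theta}w_\nu)$ of the weak values, where $\theta=0$ selects the real part. It is determined by a self-adjoint operator,
\begin{equation}
p_\nu y_\nu=\Tr(\hat{F}_\nu\hat{N}_\theta),\qquad
\hat{N}_\theta=\tfrac12\left(e^{-i\theta}\hat{C}+e^{i\theta}\hat{C}^\dagger\right).
\end{equation}
On the real line, each test function in Eq.~(\ref{eq:crit}) is an affine function plus a positive combination of the functions $(y-t)_+$, where the subscript denotes the positive part. A real variable $Y$ of mean zero therefore describes the values $y_\nu$ in all contexts if and only if, for all real $t$,
\begin{equation}
\label{eq:S}
\E(Y-t)_+\ \ge\ S_\theta(t)=\max_{\{\hat{F}_\nu\}}\sum_\nu p_\nu(y_\nu-t)_+=\Tr(\hat{N}_\theta-t\hat{D})_+ .
\end{equation}
The last equality holds because the sum equals $\Tr[\hat{F}(\hat{N}_\theta-t\hat{D})]$, where $\hat{F}$ is the sum of the $\hat{F}_\nu$ with $y_\nu>t$. It is maximized by the two-outcome projective measurement that separates the positive eigenvalues of $\hat{N}_\theta-t\hat{D}$ from the rest.

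The function $S_\theta$ is convex. Using $(y-t)_+=(|y-t|+y-t)/2$ and Eq.~(\ref{eq:moments}), one obtains Scarf's bound,
\begin{equation}
\label{eq:scarf}
(-t)_+\le S_\theta(t)\le\tfrac12\left(\sqrt{\eta^2+t^2}-t\right).
\end{equation}
It follows that $S_\theta(t)-(-t)_+$ vanishes as $|t|\to\infty$. The right derivative of $t+S_\theta(t)$ is then the distribution function of a variable $Y_\theta$ of mean zero with $\E(Y_\theta-t)_+=S_\theta(t)$. This variable satisfies Eq.~(\ref{eq:S}) with equality. Any variable of mean zero obeys $\E Y^2=2\int[\E(Y-t)_+-(-t)_+]\,dt$, so $Y_\theta$ has the smallest possible variance,
\begin{equation}
\label{eq:Vint}
V_\theta=2\int_{-\infty}^{\infty}\left[S_\theta(t)-(-t)_+\right]dt .
\end{equation}

This integral can be evaluated in terms of the eigenvalues $d_j$ and eigenstates $|j\rangle$ of $\hat{D}$. For any operator $\hat{M}$, the Kubo-Mori information is
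\begin{equation}
\label{eq:J}
J(\hat{M})=\int_0^\infty\sum_{j,k}\frac{|\langle j|\hat{M}|k\rangle|^2}{(d_j+s)(d_k+s)}\,ds
=\sum_{j,k}|\langle j|\hat{M}|k\rangle|^2\,\frac{\ln d_j-\ln d_k}{d_j-d_k},
\end{equation}
where the integral defines the cases of equal or vanishing eigenvalues and may be infinite. The required identity is the relation between this metric and the $\chi^2$ divergence of Hirche and Tomamichel \cite{Fre23,Hir24}. The distributions associated with functions such as $S_\theta$ have also been studied in that setting \cite{Liu25,Gou26}. Since $\hat{N}_\theta$ is not positive and $\hat{D}$ may be singular, I include a derivation.

Assume first that $\hat{D}>0$, and drop the index $\theta$. For $\mathrm{Im}\,t<0$, the eigenvalues of $\hat{H}(t)=\hat{N}-t\hat{D}$ lie in the upper half plane. With the branch cut of the logarithm on the negative imaginary axis, the function
\begin{equation}
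\psi(t)=\Tr[\hat{H}(t)\ln\hat{H}(t)]+t\ln(-t)+t\,\Tr(\hat{D}\ln\hat{D})-\Tr(\hat{N}\ln\hat{D})
\end{equation}
is analytic in the lower half plane and continuous up to the real axis. For real $t$, the negative eigenvalues of $\hat{H}(t)$ sum to $-S(t)-t$, so that
\begin{equation}
\mathrm{Im}\,\psi(t)=-\pi\left[S(t)-(-t)_+\right].
\end{equation}
For large $|t|$, write $\hat{H}=-t(\hat{D}+\kappa\hat{N})$ with $\kappa=-1/t$. Since $\Tr\hat{N}=0$, second order perturbation theory gives
\begin{equation}
\Tr[(\hat{D}+\kappa\hat{N})\ln(\hat{D}+\kappa\hat{N})]
=\Tr(\hat{D}\ln\hat{D})+\kappa\,\Tr(\hat{N}\ln\hat{D})+\tfrac12\kappa^2J(\hat{N})+O(|\kappa|^3),
\end{equation}
and hence $\psi(t)=-J(\hat{N})/(2t)+O(|t|^{-2})$. By Cauchy's theorem, the integral of $\psi$ over $[-L,L]$ equals its integral over the lower semicircle, which tends to $-i\pi J(\hat{N})/2$ as $L\to\infty$. The imaginary part of this relation is
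\begin{equation}
\label{eq:id}
2\int_0^\infty\left[\Tr(\hat{N}-t\hat{D})_++\Tr(-\hat{N}-t\hat{D})_+\right]dt=J(\hat{N}),
\end{equation}
where the left side is Eq.~(\ref{eq:Vint}) with the negative half axis reflected. Both sides are homogeneous of degree $-1$ in $\hat{D}$, so the normalization of $\hat{D}$ is irrelevant. If $\hat{D}$ is singular, apply Eq.~(\ref{eq:id}) to $\hat{D}+\delta$ and let $\delta$ decrease to zero. Both sides converge monotonically, so the identity still holds.

The result is that, \emph{for every joint state, the minimal variance of a context-independent description of one component of the weak values is}
\begin{equation}
\label{eq:main1}
V_\theta=J(\hat{N}_\theta).
\end{equation}
The minimum is attained. It has the same value whether one has to explain all generalized measurements or only two-outcome projective measurements.

This variance can be compared with the fluctuations seen in a single context. For $\hat{D}>0$, the maximum of $\sum_\nu p_\nu y_\nu^2$ over all measurements is the quantum Fisher information $\sum_{j,k}2|\langle j|\hat{N}_\theta|k\rangle|^2/(d_j+d_k)$ \cite{Bra94}. The logarithmic mean of two different positive numbers is smaller than their arithmetic mean. Thus $V_\theta$ exceeds the variance of every single context by a finite gap unless $\hat{N}_\theta$ commutes with $\hat{D}$.

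For the complex weak values, note that $\hat{C}=\hat{N}_0+i\hat{N}_{\pi/2}$ and $J(\hat{C})=J(\hat{N}_0)+J(\hat{N}_{\pi/2})$. The real and imaginary parts of any description $X$ describe the corresponding components, so $\E|X|^2\ge J(\hat{C})$. Conversely, let $X$ equal $2Y_0$ or $2iY_{\pi/2}$ with probability $1/2$ each, and use the responses of the selected variable. This satisfies Eq.~(\ref{eq:model}) with $\E|X|^2=2J(\hat{C})$. Therefore, \emph{every joint state satisfies}
\begin{equation}
\label{eq:main2}
J(\hat{C})\le V\le 2J(\hat{C}).
\end{equation}

The lower bound also provides a criterion for steering. Suppose that the conditional states of the system can be explained by an ensemble of local hidden states \cite{Wis07}, which may be taken to be pure states $|\psi_\lambda\rangle$ with weights $P(\lambda)$. Assign the value $X=\langle m|\hat{A}'|\psi_\lambda\rangle/\langle m|\psi_\lambda\rangle$ with probability $P(\lambda)|\langle m|\psi_\lambda\rangle|^2/P(m)$. This is a context-independent description with $\E|X|^2\le\eta^2$, so all unsteerable states obey
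\begin{equation}
\label{eq:steer}
J(\hat{C})\le\eta^2 .
\end{equation}
A violation excludes more than local hidden states. It excludes every assignment of values whose variance does not exceed the quantum variance.

\section{Optimal distribution for pure entangled states}
\label{Sec:pure}

Now let $\hat{\rho}_{SR}=|E\rangle\langle E|$, as in \cite{Hof20}. The vectors
\begin{equation}
|u\rangle=\frac{\langle m|E\rangle}{\sqrt{P(m)}},\qquad
|v\rangle=\frac{\langle m|\hat{A}'|E\rangle}{\eta\sqrt{P(m)}}
\end{equation}
are orthonormal states of the reference, with $\hat{D}=|u\rangle\langle u|$ and $\hat{C}=\eta|v\rangle\langle u|$. In this case, Eq.~(\ref{eq:moments}) is the only restriction on the steered weak values. Given any $p_\nu$ and $w_\nu$ that satisfy it, take $\hat{F}_\nu=|\nu\rangle\langle\nu|$ with $|\nu\rangle=\sqrt{p_\nu}\,(|u\rangle+w_\nu^*|v\rangle/\eta)$. These operators reproduce Eq.~(\ref{eq:pw}), and they can be completed to a measurement by one outcome that never occurs together with $m$. This is the usual remote preparation of ensembles \cite{HJW}.

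The nonzero eigenvalues of $\hat{N}_\theta-t\hat{D}$ are $(-t\pm\sqrt{\eta^2+t^2})/2$, so Eq.~(\ref{eq:scarf}) is saturated for every $\theta$ and $t$. Any context-independent description must satisfy
\begin{equation}
\label{eq:need}
\E\left(\re(e^{-i\theta}X)-t\right)_+\ge\tfrac12\left(\sqrt{\eta^2+t^2}-t\right).
\end{equation}
The right side decays only as $\eta^2/(4t)$, and the integral in Eq.~(\ref{eq:Vint}) diverges. Hence \emph{the weak values of a pure entangled state with $\eta>0$ have no context-independent description of finite variance.}

The second derivative of the right side of Eq.~(\ref{eq:need}) is the density $\eta^2/[2(\eta^2+t^2)^{3/2}]$. It is known as the maximal law for a given mean and variance \cite{Hur08}, and the same form appears in the statistics of weak values between random states \cite{Ber10}. It is the marginal in every direction of the Fubini-Study distribution,
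\begin{equation}
\label{eq:FS}
q(z)=\frac{\eta^2}{\pi(\eta^2+|z|^2)^2}.
\end{equation}
A variable $Z$ with this density thus satisfies Eq.~(\ref{eq:need}) with equality. This alone does not show that $Z$ describes the complex weak values, because one-dimensional projections do not in general decide Eq.~(\ref{eq:crit}) \cite{Gue26}. The difficulty resembles the step from projective to generalized measurements in the steering of Werner states \cite{Zha24,Ren24}. Here it can be overcome by comparing logarithmic potentials.

For any $p_\nu$ and $w_\nu$ that satisfy Eq.~(\ref{eq:moments}), define
\begin{equation}
G(z)=\frac{1}{4\pi}\left[\ln(\eta^2+|z|^2)-\sum_\nu p_\nu\ln|z-w_\nu|^2\right].
\end{equation}
The concavity of the logarithm implies
\begin{equation}
\sum_\nu p_\nu\ln|z-w_\nu|^2\le\ln\sum_\nu p_\nu|z-w_\nu|^2\le\ln(|z|^2+\eta^2),
\end{equation}
so $G\ge0$. Its Laplacian in the complex plane is
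\begin{equation}
\nabla^2G(z)=q(z)-\sum_\nu p_\nu\,\delta(z-w_\nu).
\end{equation}
Since $\sum_\nu p_\nu w_\nu=0$, the dipole term at infinity vanishes, leaving $G=O(|z|^{-2})$ and $\nabla G=O(|z|^{-3})$. Let $f$ be a smooth convex function with bounded gradient. The boundary terms in Green's identity on a disk of radius $L$ are then $O(1/L)$, and the limit $L\to\infty$ gives
\begin{equation}
\label{eq:green}
\E f(Z)-\sum_\nu p_\nu f(w_\nu)=\int G(z)\,\nabla^2f(z)\,d^2z\ \ge\ 0 .
\end{equation}
Smoothing by convolution approximates every maximum of finitely many affine functions uniformly by functions of this kind, so Eq.~(\ref{eq:crit}) holds. Only Eq.~(\ref{eq:moments}) has been used. Therefore, \emph{the Fubini-Study distribution describes the complex weak values in all contexts, for every joint state.}

For pure states this description is optimal. If $1<s<2$, any real $y$ satisfies
\begin{equation}
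|y|^s=s(s-1)\int_0^\infty t^{s-2}\left[(y-t)_++(-y-t)_+\right]dt ,
\end{equation}
and $|X|^s$ is a fixed positive multiple of the average of $|\re(e^{-i\theta}X)|^s$ over $\theta$. Thus $\E|X|^s$ is an integral of the left side of Eq.~(\ref{eq:need}) over all $\theta$ and all $t>0$, with a strictly positive weight. Since $Z$ saturates Eq.~(\ref{eq:need}), every context-independent description obeys
\begin{equation}
\label{eq:main3}
\E|X|^s\ \ge\ \E|Z|^s=\eta^s\int_0^\infty\frac{x^{s/2}\,dx}{(1+x)^2}=\eta^s\,\frac{\pi s/2}{\sin(\pi s/2)} .
\end{equation}
By continuity, equality requires equality in Eq.~(\ref{eq:need}) for all $\theta$ and all $t>0$. Replacing $\theta$ by $\theta+\pi$ and using $\E X=0$ extends this to negative $t$. All projections of $X$ are then distributed like those of $Z$, and the Cram\'er-Wold theorem implies that $X$ has the density $q$. Hence, \emph{for a pure entangled state, the Fubini-Study distribution is the unique context-independent description that minimizes $\E|X|^s$, for each $1<s<2$.}

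These results depend on the state and the observable only through $\eta$. They apply in particular to the energy of a thermal state purified by its environment, an example discussed in \cite{Hof20}. The Bayesian distribution of energy eigenvalues explains the context in which the environment is measured in its Schmidt basis. No distribution of finite variance explains all contexts.

\section{Finite sets of contexts and the effects of noise}
\label{Sec:finite}

An experiment compares only a finite number of contexts. For any $n$ contexts, draw one outcome from each independently and let $X$ be the sum of the corresponding values $w_\nu$. In each context, report the outcome that was drawn for it. The other terms of the sum average to zero, so Eq.~(\ref{eq:model}) holds with $\E|X|^2\le n\eta^2$.

This factor of $n$ cannot be improved. For a pure entangled state, choose $0<a_1<\dots<a_n$, and let the $j$th context be a projective measurement that includes the states proportional to $|u\rangle+a_j|v\rangle$ and $a_j|u\rangle-|v\rangle$. In units of $\eta$, the resulting deviations $w_\nu$ are $a_j$ with probability $1/(1+a_j^2)$ and $-1/a_j$ otherwise. They are real, so nothing is gained by a complex $X$. The argument leading to Eq.~(\ref{eq:Vint}) applies with the maximum in Eq.~(\ref{eq:S}) restricted to these contexts,
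\begin{equation}
S(t)=\max_{0\le j\le n+1}\frac{a_j-t}{1+a_j^2},
\end{equation}
where $a_0=0$ and $a_{n+1}=\infty$ represent the lines $-t$ and $0$. The other lines are tangents of the hyperbola $(\sqrt{1+t^2}-t)/2$, so each of them appears in the maximum, in the order of $j$. The optimal variable takes the values $t_j$ at the corners of $S$, with probabilities $q_j$ equal to the changes of slope,
\begin{equation}
t_j=\frac{a_ja_{j+1}-1}{a_j+a_{j+1}},\qquad
q_j=\frac{1}{1+a_j^2}-\frac{1}{1+a_{j+1}^2},\qquad j=0,\dots,n .
\end{equation}
These satisfy $q_j(1+t_j^2)=(a_{j+1}-a_j)/(a_{j+1}+a_j)$, which equals one for $j=0$ and $j=n$. Summing over $j$ shows that \emph{the minimal variance for these $n$ contexts is exactly}
\begin{equation}
\label{eq:main4}
V_n=\eta^2\left(1+\sum_{j=1}^{n-1}\frac{a_{j+1}-a_j}{a_{j+1}+a_j}\right).
\end{equation}
It exceeds $\eta^2$ as soon as there are two contexts, and it approaches $n\eta^2$ when the ratios $a_{j+1}/a_j$ are large.

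The excess does not require anomalous weak values. Let $\hat{A}$ have eigenvalues $-1,0,1$, let $\hat{\rho}$ be the mixture of its eigenstates with weights $1/18,\,8/9,\,1/18$, and let $|m\rangle$ be their equal superposition. Then $A(m)=0$ and $\eta=1/3$. For $a_1=1/2$ and $a_2=2$, the weak values conditioned on $m$ are $\pm1/6$ and $\pm2/3$, all well inside the spectrum. Each context has variance $\eta^2$, but any common description needs at least $8\eta^2/5$.

Noise makes the variance finite even when all contexts are included. Let the smallest eigenvalue $d_{\min}$ of $\hat{D}$ be positive, and use units in which $\eta=1$. Equation (\ref{eq:CS}) then gives $|w_\nu|\le T=d_{\min}^{-1/2}$, where $T\ge1$. Define $Z'$ by leaving $Z$ unchanged if $|Z|\le T$ and moving it radially to the circle of radius $(3+\pi)T$ otherwise. I will show that $Z'$ still describes every context.

In Eq.~(\ref{eq:crit}), $f$ can be replaced by the maximum of its supporting affine functions at $0$ and at the points $w_\nu$. This preserves the left side and does not increase the right side. The supporting function at $0$ can then be subtracted, since both distributions have mean zero. The result has the form $f(z)=\max\{0,\max_\nu(c_\nu+g_\nu\cdot z)\}$, where the dot denotes the scalar product in the plane. The conditions $f(0)=0$ and $c_\nu+g_\nu\cdot w_\nu=f(w_\nu)\ge0$ imply $-|g_\nu|T\le c_\nu\le0$. With $g=\max_\nu|g_\nu|$ and $h(e)=\max\{0,\max_\nu g_\nu\cdot e\}$ for unit vectors $e$, it follows that
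\begin{equation}
r\,h(e)-gT\le f(re)\le r\,h(e).
\end{equation}
The angular average $\bar{h}$ of $h$ is at least $g/\pi$. The angular average of $f$ at radius $r$ therefore lies between $(r-\pi T)\bar{h}$ and $r\bar{h}$.

The probability of $|Z|>r$ is $1/(1+r^2)$, so the mean of $|Z|$ conditioned on $|Z|>T$ is at most $2T+1/T\le3T$. On this event, the conditional mean of $f(Z)$ is at most $3T\bar{h}$, while that of $f(Z')$ is at least $3T\bar{h}$. Thus $\E f(Z')\ge\E f(Z)$, and Eq.~(\ref{eq:green}) shows that $Z'$ is a description. The disk contributes at most $\ln(1+T^2)$ to its variance, and the circle contributes less than $(3+\pi)^2<38$. In the original units,
\begin{equation}
\label{eq:log}
V\le\eta^2\left[\ln\left(1+\frac{1}{d_{\min}}\right)+38\right].
\end{equation}

This bound closes the gap in Eq.~(\ref{eq:main2}) near pure states. Mix $|E\rangle$ with white noise of weight $\epsilon$. Then $\hat{C}$ and $\eta^2$ change by $O(\epsilon)$. The state $|u\rangle$ remains an eigenstate of $\hat{D}$, with eigenvalue $1-O(\epsilon)$, and all orthogonal states have a common eigenvalue $d_{\min}$ of order $\epsilon$. The term containing $\langle v|\hat{C}|u\rangle$ in Eq.~(\ref{eq:J}) gives $J(\hat{C})\ge\eta^2\ln(1/\epsilon)-O(1)$. Together with Eq.~(\ref{eq:log}), this shows that, \emph{as the noise is removed from any pure entangled state with $\eta>0$,}
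\begin{equation}
\label{eq:main5}
V=\eta^2\ln(1/\epsilon)+O(1).
\end{equation}

For example, take the two-qubit state $(|00\rangle+|11\rangle)/\sqrt{2}$ with white noise, with $\hat{A}=\hat{\sigma}_z$ and $|m\rangle=|+\rangle$. Then $\eta=1$, the eigenvalues of $\hat{D}$ are $1-\epsilon/2$ and $\epsilon/2$, and $\hat{C}=(1-\epsilon)|-\rangle\langle+|$. It follows that
\begin{equation}
J(\hat{C})=(1-\epsilon)\ln\frac{2-\epsilon}{\epsilon},
\end{equation}
which violates Eq.~(\ref{eq:steer}) for all $\epsilon\le0.35$. The state is steerable for all $\epsilon<1/2$ \cite{Wis07}, so the violation is sufficient for steering but not necessary.

\section{Conclusions}
\label{Sec:concl}

The contextuality of quantum fluctuations identified in \cite{Hof20} can be measured by the fluctuations that are needed to remove it. For each real component of the weak values, the smallest context-independent variance is a Kubo-Mori information, whereas a single context reveals at most the quantum Fisher information. For pure entangled states, the quantum variance $\eta_A^2(m)$ is already insufficient for two contexts, and no finite variance is sufficient for all of them.

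The weak values of all contexts can still be represented as Bayesian averages of one variable. For pure entangled states, its optimal distribution is the Fubini-Study distribution centered on $A(m)$ with scale $\eta_A(m)$. Its variance diverges logarithmically, and the same logarithm governs the approach to the pure state limit in the presence of noise.

The descriptions constructed here concern one observable and are conditioned on the outcome $m$, so they only remove the dependence on the state preparation context. For general mixed joint states, I have not found the exact minimal variance of the complex description, which is determined by Eqs.~(\ref{eq:main2}) and (\ref{eq:log}) up to a factor of at most two. Its exact value and the optimal joint description of several observables remain open.

\begin{thebibliography}{99}

\bibitem{Aha88} Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. {\bf 60}, 1351 (1988).

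\bibitem{Oza03} M. Ozawa, Phys. Rev. A {\bf 67}, 042105 (2003).

\bibitem{Hal04} M. J. W. Hall, Phys. Rev. A {\bf 69}, 052113 (2004).

\bibitem{Hof20} H. F. Hofmann, ``Contextuality of quantum fluctuations characterized by conditional weak values of entangled states,'' arXiv:2009.06145.

\bibitem{Pus14} M. F. Pusey, Phys. Rev. Lett. {\bf 113}, 200401 (2014).

\bibitem{Cha26} S. Chakrabarty, ``Measurement-induced remote activation of nonclassicality,'' arXiv:2609.07875.

\bibitem{Ji26} M. Ji and H. F. Hofmann, ``Uncertainty limits for post-selected metrology,'' arXiv:2608.26781.

\bibitem{Wis07} H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. {\bf 98}, 140402 (2007).

\bibitem{Yad21} B. Yadin, M. Fadel, and M. Gessner, Nat. Commun. {\bf 12}, 2410 (2021).

\bibitem{Son26} Q.-C. Song and J. Bae, ``One pure steered state implies Einstein-Podolsky-Rosen steering for two-qubit entangled states,'' arXiv:2605.18243.

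\bibitem{Bla53} D. Blackwell, Ann. Math. Stat. {\bf 24}, 265 (1953).

\bibitem{Str65} V. Strassen, Ann. Math. Stat. {\bf 36}, 423 (1965).

\bibitem{Sca58} H. Scarf, ``A min-max solution of an inventory problem,'' in {\it Studies in the Mathematical Theory of Inventory and Production} (Stanford University Press, 1958).

\bibitem{Hur08} W. H\"urlimann, ``Extremal moment methods and stochastic orders,'' Bol. Asoc. Mat. Venez. {\bf 15}, 5 (2008).

\bibitem{Fre23} P. E. Frenkel, Quantum {\bf 7}, 1102 (2023).

\bibitem{Hir24} C. Hirche and M. Tomamichel, ``Quantum R\'enyi and $f$-divergences from integral representations,'' arXiv:2306.12343.

\bibitem{Liu25} P.-C. Liu, C. Hirche, and H.-C. Cheng, ``Layer cake representations for quantum divergences,'' arXiv:2507.07065.

\bibitem{Gou26} G. Gour, ``A single physical principle determines quantum relative entropy,'' arXiv:2607.01712.

\bibitem{Bra94} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).

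\bibitem{HJW} L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A {\bf 183}, 14 (1993).

\bibitem{Ber10} M. V. Berry and P. Shukla, J. Phys. A {\bf 43}, 354024 (2010).

\bibitem{Gue26} O. Gu\'eant, ``Convex order beyond dimension one: projection tests, counterexamples and Gaussian mixtures,'' arXiv:2610.07404.

\bibitem{Zha24} Y. Zhang and E. Chitambar, Phys. Rev. Lett. {\bf 132}, 250201 (2024).

\bibitem{Ren24} M. J. Renner, Phys. Rev. Lett. {\bf 132}, 250202 (2024).

\end{thebibliography}

\end{document}
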